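\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Pc{{\mathcal P}}
\def\Cc{{\mathcal C}}
\def\mm{{\mathfrak m}}
\def\ab{{\bf a}}
\def\eb{{\bf e}}
\def\zb{{\bf z}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\begin{document}
\title[Centrally symmetric configurations]{Gorenstein and Cohen--Macaulay centrally symmetric configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\bf 2020 Mathematics Subject Classification:}
Primary 13H10; Secondary 13P10, 52B20. \\
{\bf Keywords:} centrally symmetric configuration, toric ring,
Gorenstein ring, Cohen--Macaulay ring, odd cycle condition.}
\begin{abstract}
For an arbitrary integer matrix, we show that the toric ring of its
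centrally symmetric configuration is Gorenstein exactly when it is normal
and the associated polytope is reflexive. If the matrix is itself a
configuration, then normality, the Gorenstein property and the existence of
a squarefree initial ideal are all equivalent to one condition on facets.
A conjecture of Ohsugi and Hibi on finite graphs follows. We also answer their
question on the Cohen--Macaulay property for a class which contains all graphs
satisfying the odd cycle condition and all graphs without four disjoint odd cycles.
\end{abstract}
\maketitle

\section*{Introduction}
Let $A\in\ZZ^{d\times n}$ be a nonzero matrix with columns $\ab_1,\ldots,\ab_n$.
It is a {\em configuration} if some linear form takes the value $1$ on every column.
The {\em centrally symmetric configuration} $A^\pm$ of Ohsugi and Hibi \cite{OH}
is the matrix with the $2n+1$ columns
\[
\zb=({\bf 0},1),\qquad (\ab_i,1),\qquad (-\ab_i,1)\qquad (1\le i\le n).
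\]
Fix a field $K$. The {\em toric ring} $K[A^\pm]$ is the $K$-algebra generated by the
Laurent monomials with these exponents, and the {\em toric ideal} $I_{A^\pm}$ is the
ideal of their relations. We put $\Pc={\rm Conv}(\pm\ab_1,\ldots,\pm\ab_n)$.
For a finite connected simple graph $G$ on $[d]=\{1,\ldots,d\}$, $d\ge2$, the matrix
$A_G$ has a column $\rho(e)=\eb_i+\eb_j$ for each edge $e=\{i,j\}$.

The main theorems of \cite{OH} state that, if $A$ is unimodular, then $I_{A^\pm}$ has a
squarefree reverse lexicographic initial ideal and $K[A^\pm]$ is normal and Gorenstein
\cite[Theorems 2.7 and 2.15]{OH}. Moreover, $K[A_G^\pm]$ is normal if and only if $G$ has
no two disjoint odd cycles \cite[Theorem 3.3]{OH}. Ohsugi and Hibi conjectured that the
same condition characterizes the Gorenstein property, and asked when $K[A_G^\pm]$ is
Cohen--Macaulay \cite[Conjecture 3.7 and Question 3.8]{OH}.
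The unimodular case was developed further in \cite{DJK}. Beyond it, normal Gorenstein
rings were obtained from order polytopes \cite{HMOS} and from perfect graphs \cite{HT},
and Nagaoka and Tsuchiya \cite{NT} proved that the polytope attached to $A_G$ is always
reflexive. These results concern particular families, and they do not exclude
Gorenstein rings which are not normal.

The purpose of this paper is to replace unimodularity by conditions which are necessary
and sufficient. Section 1 collects the required facts on semigroup rings.
Section 2 contains the two main results. Theorem \ref{gor} says that, for {\em every}
integer matrix $A$, the ring $K[A^\pm]$ is Gorenstein if and only if it is normal and
$\Pc$ is reflexive with respect to the lattice $\ZZ A$. Theorem \ref{even} says that, for
{\em every} configuration $A$, the three conclusions of the theorems of \cite{OH} are
equivalent to each other, and hold if and only if each facet of $\Pc$ contains $\ab_i$ or
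$-\ab_i$ for all $i$.

Sections 3 and 4 deal with graphs. Theorem \ref{conj} proves the conjecture.
Theorem \ref{nec} gives a condition $(*)$ on the separators of $G$ which is necessary for
$K[A_G^\pm]$ to be Cohen--Macaulay, and Theorem \ref{cm} shows that $(*)$ is sufficient
unless $G$ contains one of two arrangements of odd cycles. In particular, $K[A_G^\pm]$ is
Cohen--Macaulay whenever $K[A_G]$ is normal. We do not answer the Cohen--Macaulay question
for all graphs: Section 5 shows that $(*)$ can fail to be sufficient in the presence of
either arrangement.

\section{Local cohomology of toric rings}
Replacing $\RR^d$ by the span of the columns, we assume that $A$ has rank $d$.
Let $S=\ZZ_{\ge0}A^\pm$, so that $K[A^\pm]=K[S]$ and $\ZZ S=\ZZ A\times\ZZ$, and let
$\Cc\subset\RR^{d+1}$ be the cone spanned by $S$. For a point $w$ of the dual polytope
\[
\Pc^\star=\{w\in\RR^d : |\langle w,\ab_i\rangle|\le1 \text{ for all } i\},
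\]
let $Q(w)$ be the smallest face of $\Pc^\star$ containing $w$, and put
\[
\ell_w(x,k)=k-\langle w,x\rangle,\qquad F_w=\Cc\cap\ker\ell_w .
\]
The cone $\Cc$ is defined by the inequalities $\ell_w\ge0$. The map $Q(w)\mapsto F_w$ is an
inclusion-reversing bijection from the nonempty faces of $\Pc^\star$ to the faces of $\Cc$
other than $\Cc$, and $\dim F_w=d-\dim Q(w)$.

Let $M\subset\ZZ^{d+1}$ be an affine semigroup which spans $\Cc$, and let $\mm$ be the
graded maximal ideal of $K[M]$. For $\alpha\in\ZZ M$, the set
\[
\Delta(\alpha)=\{w\in\Pc^\star : \alpha\in M+\ZZ(M\cap F_w)\}
\]
is a union of faces of $\Pc^\star$. The following is a standard formula (compare
\cite{TH}), written in terms of $\Pc^\star$.

\begin{Proposition}\label{lc}
One has $H^i_\mm(K[M])_\alpha\cong\widetilde H_{d-i}(\Delta(\alpha);K)$.
Hence $K[M]$ is Cohen--Macaulay if and only if every $\Delta(\alpha)$ is empty or acyclic
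over $K$.
\end{Proposition}

\begin{proof}
By \cite[Theorem 6.2.5]{BH}, local cohomology is computed by the complex whose $i$th term is
$\bigoplus K[M+\ZZ(M\cap F)]$, where $F$ runs over the $i$-dimensional faces of $\Cc$, and
whose maps are given by an incidence function. Its part of degree $\alpha$ is the augmented
cellular chain complex of $\Delta(\alpha)$, with $F=\Cc$ corresponding to the empty face.
\end{proof}

Let $\beta\in\Cc\cap\ZZ M$. If $-\beta=s+f$ with $s\in M$ and $f\in\ZZ(M\cap F_w)$, then
$\ell_w(s)+\ell_w(\beta)=0$, so both terms vanish. Thus
\begin{equation}\label{minus}
\Delta(-\beta)=\{w\in Q_\beta : \beta\in\ZZ(M\cap F_w)\},
\end{equation}
where $Q_\beta$ denotes the face $\{w\in\Pc^\star:\ell_w(\beta)=0\}$.

The same complex presents $H^{d+1}_\mm(K[M])$ as a quotient of $K[\ZZ M]$. Its graded dual,
the {\em canonical module} of $K[M]$, is therefore the submodule of $K[\ZZ M]$ spanned by
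the monomials with exponents in
\[
\Omega(M)=\{\alpha\in\ZZ M : \Delta(-\alpha)=\emptyset\}.
\]
By \eqref{minus}, $\Omega(M)$ contains every point of $\ZZ M$ in the interior of $\Cc$,
and ${\bf 0}\notin\Omega(M)$.

We need two more known results.

\begin{Proposition}[{\cite[Theorems 2.1 and 4.3]{BLR}}]\label{blr}
Suppose that $M$ is seminormal, that is, $\ZZ(M\cap F)\cap{\rm relint}\,F\subset M$ for every
face $F$ of $\Cc$, including $\Cc$. Then $H^i_\mm(K[M])_\alpha=0$ for all $i$ and all
$\alpha\notin-\Cc$.
\end{Proposition}

The {\em primitive form} of a facet $F$ of $\Cc$ is the linear form $\ell$ which vanishes on
$F$, is nonnegative on $\Cc$, and satisfies $\ell(\ZZ M)=\ZZ$.

\begin{Proposition}[{\cite[Theorem 2.7]{Vit}; see also \cite{HK}}]\label{r1}
The ring $K[M]$ satisfies Serre's condition $(R_1)$ if and only if, for each facet $F$ with
primitive form $\ell$, one has $1\in\ell(M)$ and $\ZZ(M\cap F)=\ZZ M\cap\ker\ell$.
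\end{Proposition}

\section{Gorenstein centrally symmetric configurations}
A Gorenstein toric ring need not be normal, as the hypersurface $K[u,t^2u,t^3u]$ shows.
Our first main result is that this cannot happen for $A^\pm$.
We call $\Pc$ {\em reflexive with respect to $\ZZ A$} if $\langle w,\ab_i\rangle\in\{0,1,-1\}$
for all vertices $w$ of $\Pc^\star$ and all $i$. Since $\ell_w(\zb)=1$, it is equivalent to
require that every primitive form for $S$ takes the value $1$ at $\zb$.

\begin{Theorem}\label{gor}
For a nonzero integer matrix $A$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $K[A^\pm]$ is Gorenstein;
\item[(ii)] the canonical module of $K[A^\pm]$ is cyclic;
\item[(iii)] $K[A^\pm]$ is normal and $\Pc$ is reflexive with respect to $\ZZ A$.
\end{itemize}
\end{Theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) is a general fact.

(ii) $\Rightarrow$ (iii). By the graded Nakayama lemma, $\Omega(S)=\gamma+S$ for some
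$\gamma\in\ZZ S$, and $\gamma$ is unique because $S$ has no nonzero invertible element.
The involution $(x,k)\mapsto(-x,k)$ preserves $S$, hence $\Omega(S)$, hence $\gamma$.
Thus $\gamma=m\zb$ with $m\in\ZZ$. Since ${\bf 0}\notin\Omega(S)$ and $\zb\in S$, we have
$m\ge1$. Since $\zb$ is interior to $\Cc$, we have $\zb\in m\zb+S$, so $m\le1$. Therefore
\[
\Omega(S)=\zb+S .
\]
If $\alpha\in\Cc\cap\ZZ S$, then $\alpha+\zb$ is interior to $\Cc$ and so lies in $\zb+S$.
Hence $\alpha\in S$, and $K[S]$ is normal.

Let $F$ be a facet with primitive form $\ell$. Take $\alpha\in\ZZ S$ with $\ell(\alpha)=1$.
After adding a large multiple of an element of $S\cap{\rm relint}\,F$, we may assume that
$\alpha$ is interior to $\Cc$. Then $\alpha\in\zb+S$, whence $0<\ell(\zb)\le1$.

(iii) $\Rightarrow$ (i). A point $\alpha\in\ZZ S$ is interior to $\Cc$ if and only if
$\ell(\alpha)\ge1$ for all primitive forms $\ell$, that is, if and only if
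$\alpha-\zb\in\Cc\cap\ZZ S=S$. By the theorems of Hochster and of Danilov and Stanley
\cite[Theorem 6.3.5]{BH}, $K[S]$ is Cohen--Macaulay with principal canonical ideal.
\end{proof}

Call $A$ {\em even} if there is a homomorphism $\pi:\ZZ A\to\ZZ/2\ZZ$ with $\pi(\ab_i)=1$ for
all $i$. Every configuration is even. For an even matrix, define $\chi:\ZZ S\to\ZZ/2\ZZ$ by
$\chi(x,k)=\pi(x)+k$, and let $S_0$ be the semigroup generated by the vectors
$(\pm\ab_i,1)$. It contains $2\zb$ and spans $\Cc$.

\begin{Lemma}\label{split}
If $A$ is even, then $S$ is the disjoint union of $S_0$ and $\zb+S_0$, and
$\ZZ S_0=\ker\chi$. Moreover, $K[A^\pm]$ is Cohen--Macaulay if and only if $K[S_0]$ is.
\end{Lemma}

\begin{proof}
The first two assertions follow from $2\zb\in S_0$, $\chi(S_0)=0$ and $\chi(\zb)=1$.
They show that $K[S]$ is a free $K[S_0]$-module of rank $2$, which gives the third.
\end{proof}

Our second main result shows that, for even matrices, everything is decided by the facets.

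\begin{Theorem}\label{even}
Let $A$ be a configuration or, more generally, an even matrix. Then the following
conditions are equivalent:
\begin{itemize}
\item[(i)] $K[A^\pm]$ is Gorenstein;
\item[(ii)] $K[A^\pm]$ is normal;
\item[(iii)] $K[A^\pm]$ satisfies $(R_1)$;
\item[(iv)] for every $i$, each facet of $\Pc$ contains $\ab_i$ or $-\ab_i$;
\item[(v)] ${\rm in}_<(I_{A^\pm})$ is squarefree for every reverse lexicographic order $<$
whose smallest variable corresponds to $\zb$;
\item[(vi)] some initial ideal of $I_{A^\pm}$ is squarefree.
\end{itemize}
\end{Theorem}

\begin{proof}
Condition (iv) says that $\langle w,\ab_i\rangle=\pm1$ for all vertices $w$ of $\Pc^\star$
and all $i$. The implications (v) $\Rightarrow$ (vi) and (ii) $\Rightarrow$ (iii) are clear,
and (vi) $\Rightarrow$ (ii) is \cite[Proposition 13.15]{Stu}.

(iii) $\Rightarrow$ (iv). Let $F$ be a facet of $\Cc$ with primitive form $\ell$ for $S$.
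Since $\zb\notin F$, we have $S\cap F\subset S_0$. By Proposition \ref{r1}, the nonzero
homomorphism $\chi$ then vanishes on $\ZZ S\cap\ker\ell$, so it is the reduction of $\ell$
modulo $2$. In particular all the numbers $\ell(\pm\ab_i,1)$ are even. By Proposition
\ref{r1} again, $\ell$ takes the value $1$ on some generator of $S$, which must be $\zb$.
Thus $\ell(\ab_i,1)$ and $\ell(-\ab_i,1)$ are nonnegative even integers with sum $2$, and one
of them is $0$.

(iv) $\Rightarrow$ (v). We adapt the argument for compressed polytopes \cite{OHc,Sul}.
By \cite[Corollary 8.9]{Stu}, it suffices to show that the vertices of each maximal simplex
of the pulling triangulation defined by $<$ generate $\ZZ S$. By
\cite[Proposition 8.6]{Stu}, these vertices are $\zb,(v_1,1),\ldots,(v_d,1)$, where
$v_j\in\Pc_j\setminus\Pc_{j+1}$ for a chain of faces
$\Pc_1\supset\cdots\supset\Pc_d\supset\Pc_{d+1}=\emptyset$ of $\Pc$ with $\dim\Pc_j=d-j$.
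Let $w_0$ be the vertex of $\Pc^\star$ defining the facet $\Pc_1$. For $1\le j\le d$, let
$w_j$ define a facet which contains $\Pc_{j+1}$ but not $v_j$. By (iv), the forms
$f_j=\frac12\langle w_0-w_j,\cdot\,\rangle$ are integral on $\ZZ A$, with $f_j(v_j)=1$ and
$f_j(v_i)=0$ for $i>j$. Hence $(f_1,\ldots,f_d):\ZZ A\to\ZZ^d$ is injective and sends
$v_1,\ldots,v_d$ to a basis. So these vectors generate $\ZZ A$, as required.

Thus (ii)--(vi) are equivalent. Since (iv) implies that $\Pc$ is reflexive with respect to
$\ZZ A$, Theorem \ref{gor} shows that they are equivalent to (i).
\end{proof}

\begin{Example}
Evenness is needed. For $A=[\,1\ \ 2\,]$, the ring $K[A^\pm]$ is that of the rational normal
quartic, which is normal but not Gorenstein. The unimodular matrix with columns
$\eb_1,\eb_2,\eb_1+\eb_2$ satisfies (i) but not (iv).
\end{Example}

\begin{Example}
Let the columns of $A$ be the vectors $(\sum_{i\in W}\eb_i,1)$, where $W$ runs over the stable
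sets of a graph. By \cite[Theorem 1.1]{HT}, $K[A^\pm]$ is normal exactly when the graph is
perfect. Hence each condition of Theorem \ref{even} characterizes perfect graphs.
\end{Example}

\section{Centrally symmetric configurations of connected graphs}
From now on $G$ is a finite connected simple graph on $V=[d]$ and $A=A_G$.
Disjoint cycles are cycles without a common vertex. We first settle
\cite[Conjecture 3.7]{OH}.

\begin{Theorem}\label{conj}
The ring $K[A_G^\pm]$ is Gorenstein if and only if $G$ has no two disjoint odd cycles.
\end{Theorem}

\begin{proof}
Since $A_G$ is a configuration, Theorem \ref{even} shows that $K[A_G^\pm]$ is Gorenstein if
and only if it is normal. Now apply \cite[Theorem 3.3]{OH}.
\end{proof}

We turn to the Cohen--Macaulay property. Two odd cycles are {\em remote} if they are disjoint
and no edge joins them. The {\em odd cycle condition} says that $G$ has no remote odd cycles;
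it is equivalent to the normality of $K[A_G]$ \cite{OHn,SVV}. A {\em separator} of remote odd
cycles $C,C'$ is a set $T\subset V$, disjoint from both, which meets every path from $C$ to
$C'$. If $T$ is minimal under inclusion, then $T\ne\emptyset$, and each vertex of $T$ has
neighbors in both of the components of $G-T$ which contain $C$ and $C'$. Write $G[T]$ for the
induced subgraph on $T$, and consider the following condition.
\begin{itemize}
\item[$(*)$] For every minimal separator $T$ of two remote odd cycles, each connected
component of $G[T]$ contains an odd cycle.
\end{itemize}

A bipartite graph satisfies $(*)$ and has a Gorenstein ring, so in the lemmas and proofs below
we assume that $G$ is nonbipartite. Write $x(U)=\sum_{i\in U}x_i$. Recall that the vectors
$\rho(e)$ of a connected graph generate the lattice of integer vectors with even coordinate
sum if the graph is nonbipartite, and the lattice of integer vectors with equal sums on the
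two color classes if it is bipartite. Thus $A_G$ has rank $d$ and
\[
\ZZ S_0=\{(x,k)\in\ZZ^{d+1} : x(V)\equiv2k \pmod 4\}.
\]
In view of Lemma \ref{split}, we use the notation of Section 1 with $M=S_0$.

For $e=\{i,j\}$, put $w(e)=w_i+w_j$, so that $\Pc^\star$ is defined by $|w(e)|\le1$.
Given $w\in\Pc^\star$, call $e$ {\em tight} if $w(e)=\pm1$, and let $G_w$ be the graph on $V$
formed by the tight edges. The semigroup $S_0\cap F_w$ is generated by the vectors
$g_w(e)=(w(e)\rho(e),1)$ with $e$ tight. Put
\[
X_w=\{i : w_i\in\tfrac12+2\ZZ\},\qquad Y_w=\{i : w_i\in-\tfrac12+2\ZZ\}.
\]

\begin{Lemma}\label{tight}
Let $w\in\Pc^\star$.
\begin{itemize}
\item[(a)] Each component of $G[X_w]$ or $G[Y_w]$ is a component of $G_w$, and all
nonbipartite components of $G_w$ arise in this way.
\item[(b)] Every $w'\in Q(w)$ agrees with $w$ on the nonbipartite components of $G_w$.
\item[(c)] If $w$ is a vertex of $\Pc^\star$, then $V=X_w\cup Y_w$.
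\end{itemize}
\end{Lemma}

\begin{proof}
An edge inside $X_w$ has $w(e)$ odd, so it is tight, and a tight edge with one end in $X_w$
has both ends there. The same holds for $Y_w$. If $e_1,\ldots,e_m$ are the consecutive edges
of an odd cycle, starting at a vertex $a$, then
\begin{equation}\label{alt}
2\eb_a=\rho(e_1)-\rho(e_2)+\cdots+\rho(e_m).
\end{equation}
If these edges are tight, then $2w_a$ is odd, which proves (a). Every $w'\in Q(w)$ has
$w'(e)=w(e)$ on $G_w$, so \eqref{alt} and connectedness give (b). On a bipartite component
of $G_w$, one can add $t$ on one color class and $-t$ on the other, for all small $|t|$,
without leaving $\Pc^\star$. So a vertex has no such component, and (c) follows from (a).
\end{proof}

\begin{Lemma}\label{odd}
Let $\beta=(x,k)\in\Cc\cap\ZZ S_0$ and $w\in Q_\beta$. Call a component $H$ of $G_w$
{\em odd} if $x(H)$ is odd.
\begin{itemize}
\item[(a)] One has $w\in\Delta(-\beta)$ if and only if $G_w$ has no odd component.
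\item[(b)] The odd components are nonbipartite, and each of $X_w$ and $Y_w$ contains an even
number of them.
\end{itemize}
\end{Lemma}

\begin{proof}
Since $\beta\in F_w$, the restriction $x|_H$ is a real combination of the vectors $\rho(e)$,
$e\in E(H)$. If $H$ is bipartite, then $x$ has equal sums on its color classes, so $H$ is not
odd. Hence, in all cases, $x|_H$ is an integer combination $\sum c_e\rho(e)$ over $E(H)$ if
and only if $H$ is not odd. As $k=\langle w,x\rangle$, (a) follows from \eqref{minus}.

Consider the even integer $k-x(V)/2=\sum_i(w_i-\frac12)x_i$. A component which is not odd
contributes the even number $\sum c_e(w(e)-1)$. An odd component contributes an even number
if it lies in $X_w$, and an odd number if it lies in $Y_w$. So $Y_w$ contains an even number
of odd components. Since $x(V)$ is even, so does $X_w$.
\end{proof}

\begin{Theorem}\label{nec}
If $K[A_G^\pm]$ is Cohen--Macaulay, then $G$ satisfies $(*)$.
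\end{Theorem}

\begin{proof}
Let $T$ be a minimal separator of $C$ and $C'$ such that $G[T]$ has a bipartite component
$B$. Let $N\supset C$ and $N'\supset C'$ be components of $G-T$. Define $u\in\Pc^\star$ to be
$-\frac12$ on $T$ and $\frac12$ elsewhere. Then $u(e)=0$ on the edges between $T$ and
$V\setminus T$, and all other edges are tight. Put
\[
\beta=\frac12\sum_{e\in E(C)\cup E(C')}g_u(e)+\sum_{e\in E(G_u)}g_u(e).
\]
The first term is an integer vector $(x,k)$ with $x(V)=2k$, so $\beta\in\ZZ S_0$. We have
$Q_\beta=Q(u)$, and the odd components of $G_u$ are $N$ and $N'$. In particular
$u\notin\Delta(-\beta)$.

Add $1$ to $u$ on one color class of $B$ and $-1$ on the other. The resulting point lies in
$Q_\beta$, and all edges leaving $B$ have become tight. This joins $N$ to $N'$, so
$\Delta(-\beta)\neq\emptyset$ by Lemma \ref{odd}.

For $w\in Q_\beta$, the reflection $w\mapsto2u-w$ keeps $w(e)$ on the edges of $G_u$ and
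changes its sign on the other edges. It therefore preserves $Q_\beta$ and $G_w$, and hence
$\Delta(-\beta)$. It fixes no nonempty face in $\Delta(-\beta)$, because such a face would
contain $u$. So the Euler characteristic of $\Delta(-\beta)$ is even, and $\Delta(-\beta)$ is
not acyclic. Proposition \ref{lc} and Lemma \ref{split} complete the proof.
\end{proof}

\section{Graphs with few remote odd cycles}
We prove the converse of Theorem \ref{nec} under the following hypotheses.
\begin{itemize}
\item[(H1)] $G$ has no three pairwise remote odd cycles.
\item[(H2)] $G$ has no four pairwise disjoint odd cycles $C_1,C_1',C_2,C_2'$ such that $C_j$
and $C_j'$ are remote for $j=1,2$.
\end{itemize}
The first two lemmas show that $S_0$ is then seminormal. We use Tutte's theorem on perfect
$b$-matchings \cite[Chapter 31]{Sch}: {\em given positive integers $b_v$ on the vertices of a
graph $\Gamma$, there are nonnegative integers $y_e$ with $\sum_{e\ni v}y_e=b_v$ for all $v$
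if and only if $b(U)\ge b(I)+q$ for every vertex set $U$. Here $I$ is the set of isolated
vertices of $\Gamma-U$, and $q$ is the number of the other components $D$ of $\Gamma-U$ with
$b(D)$ odd.}

\begin{Lemma}\label{boundary}
Assume {\rm (H1)}. Then $\ZZ(S_0\cap F_w)\cap{\rm relint}\,F_w\subset S_0$ for all
$w\in\Pc^\star$.
\end{Lemma}

\begin{proof}
Let $(x,k)$ belong to the left side and let $H$ be a component of $G_w$. Then $x(H)$ is even,
and $x|_H=\sum_{e\in E(H)}y_e\,w(e)\rho(e)$ with real $y_e>0$. Since $k=\langle w,x\rangle$,
it suffices to find such an expression with nonnegative integers.

Let $\Gamma$ have two vertices $i^+,i^-$ and a {\em vertical} edge $\{i^+,i^-\}$ for each
vertex $i$ of $H$. Each edge $e=\{i,j\}$ of $H$ gives the edge $\{i^+,j^+\}$ if $w(e)=1$, and
$\{i^-,j^-\}$ if $w(e)=-1$. For a large integer $L$, put $b_{i^+}=L+x_i$ and $b_{i^-}=L$.
Then $\Gamma$ is connected, $b(\Gamma)$ is even, and $y$ extends to a positive real solution
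of $\sum_{e\ni v}y_e=b_v$ on $\Gamma$ which is at least $1$ on the vertical edges.
A nonnegative integer solution gives the desired expression, so we check Tutte's condition.

It holds for $U=\emptyset$. Let $U\neq\emptyset$, let $D$ be one of the $q$ components, and let
$c(D)>0$ be the sum of $y_e$ over the edges from $D$ to $U$. Suppose that $c(D)<1$.
Then $D$ is nonbipartite, since otherwise the sums of $b$ on its color classes would differ
by an odd integer of absolute value at most $c(D)$. Also no vertical edge leaves $D$, so $D$
is the full preimage of a vertex set $D_0$ of $H$. An odd cycle of $D$ has an even number of
vertical edges, so $H[D_0]$ contains a closed walk of odd length, and hence an odd cycle.
Thus $H$ is nonbipartite, and it is an induced subgraph of $G$ by Lemma \ref{tight}(a).
The odd cycles obtained from different such $D$ are therefore remote. By (H1), at most two of
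the $q$ components have $c(D)<1$. Consequently
\[
b(U)\ge b(I)+\sum_Dc(D)>b(I)+q-2 .
\]
Since $b(U)-b(I)-q\equiv b(\Gamma)\equiv0\pmod2$, we get $b(U)\ge b(I)+q$.
\end{proof}

The next proof begins with the reduction to half-integral odd cycles which is used for edge
rings in \cite{OHn,SVV}.

\begin{Lemma}\label{interior}
Assume $(*)$, {\rm (H1)} and {\rm (H2)}. Then every $(x,k)\in\ZZ S_0$ in the interior of
$\Cc$ belongs to $S_0$.
\end{Lemma}

\begin{proof}
Let $w$ be a vertex of $\Pc^\star$ maximizing $\langle w,x\rangle$, and let $k_0$ be the
maximum. By Lemma \ref{tight}(c), $k_0$ is an integer, and $k\ge k_0+1$. It suffices to find
$(x,k_1)\in S_0$ with $k_1\le k_0+2$. Indeed, $k_1\equiv k\pmod 2$ then forces $k_1\le k$,
and we may add a multiple of $2\zb$.

Write $(x,k_0)=\sum y_eg_w(e)$ with $y_e>0$, where the sum is over a set of tight edges whose
vectors $\rho(e)$ are linearly independent. The edges with $y_e\notin\ZZ$ form a graph without
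vertices of degree one. By independence it is a union of disjoint odd cycles, and on these
$y_e\in\frac12+\ZZ$. Putting $\theta_C=\frac12\sum_{e\in E(C)}g_w(e)$, we obtain
\[
(x,k_0)=s+\theta_{C_1}+\cdots+\theta_{C_r}
\]
with $s\in S_0$ and disjoint odd cycles $C_1,\ldots,C_r$ of $G_w$. Choose such an expression
with $r$ minimal. The first $d$ coordinates of each $\theta_{C_j}$ have odd sum, so $r$ is
even.

Let $a$ be a vertex of an odd cycle $C$ of $G_w$. By \eqref{alt}, the vector
$p_a=(\eb_a,w_a)$ is a combination of the $g_w(e)$, $e\in E(C)$, with coefficients
$\pm\frac12$. Hence $\theta_C\pm p_a\in S_0$. If an edge $e=\{a,b\}$ of $G$ joins two of our
cycles $C\ni a$ and $C'\ni b$, then for $\varepsilon=\pm1$ the vector
\begin{equation}\label{bridge}
\theta_C+\theta_{C'}+(1-\varepsilon w(e))\zb
=(\theta_C-\varepsilon p_a)+(\theta_{C'}-\varepsilon p_b)+(\varepsilon\rho(e),1)
\end{equation}
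lies in $S_0$. By the minimality of $r$, the edge $e$ is not tight. So the cycles $C_j$ lying
in $X_w$ are pairwise remote, and so are those lying in $Y_w$. By (H1) and (H2), $r\le3$.
If $r=0$ we are done, so let $r=2$, with cycles $C$ and $C'$. If an edge joins them, then
\eqref{bridge} gives $k_1\le k_0+1$.

Suppose that $C$ and $C'$ are remote. The set $W$ of neighbors of $C$ outside $C$ is a
separator, so it contains an odd cycle $D$ by $(*)$. Likewise the corresponding set $W'$ for
$C'$ contains an odd cycle $D'$. If $W\cap W'=\emptyset$, then the remote pairs $C,D'$ and
$C',D$ violate (H2). Hence some vertex $v$ has neighbors $a\in C$ and $b\in C'$, say with
$w_a\ge w_b$. Then
\[
(\theta_C-p_a)+(\theta_{C'}+p_b)+(\eb_a+\eb_v,1)+(-\eb_b-\eb_v,1)
\]
lies in $S_0$ and equals $\theta_C+\theta_{C'}+(2-w_a+w_b)\zb$. This gives $k_1\le k_0+2$.
\end{proof}

\begin{Lemma}\label{contractible}
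Assume $(*)$, {\rm (H1)} and {\rm (H2)}, and let $\beta\in\Cc\cap\ZZ S_0$. Then
$\Delta=\Delta(-\beta)$ is empty or contractible.
\end{Lemma}

\begin{proof}
Suppose that $\Delta\ne\emptyset$ and take $u\in{\rm relint}\,Q_\beta$. If $G_u$ has no odd
component, then $\Delta=Q_\beta$. Otherwise, note that odd cycles in different components of
$G[X_u]$, or of $G[Y_u]$, are remote. By Lemma \ref{odd}(b), (H1) and (H2), there are exactly
two odd components, and they lie both in $X_u$ or both in $Y_u$. By central symmetry we may
assume that they lie in $X_u$. Choose odd cycles $C$ and $C'$, one in each. For all
$w\in Q_\beta$ we have $G_w\supset G_u$, and $C,C'\subset X_w$ by Lemma \ref{tight}(b).

Define a continuous function $\mu:Q_\beta\to[0,1]$ by
\[
\mu(w)=\max_\Pi\ \min_{i\in\Pi}\ {\rm dist}(w_i,-\tfrac12+2\ZZ),
\]
where $\Pi$ runs over the paths of $G$ from $C$ to $C'$. Then $\mu(w)=1$ if and only if some
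$\Pi$ lies in $X_w$. By Lemmas \ref{tight}(a) and \ref{odd}(a), this means that $w\in\Delta$.
On the other hand, $\mu(w)=0$ if and only if $Y_w$ is a separator of $C$ and $C'$.

We claim that $\mu>0$ on ${\rm Conv}(\Delta)$. Suppose that $\mu(w)=0$, and let $T\subset Y_w$
be a minimal separator. By $(*)$, every vertex of $T$ lies in a nonbipartite component of
$G_w$. By Lemma \ref{tight}(b), $T\subset Y_{w'}$ for all $w'\in Q(w)$. So the face $Q(w)$
misses $\Delta$, and therefore it misses ${\rm Conv}(\Delta)$. This proves the claim.
By compactness, $\mu\ge\varepsilon$ on ${\rm Conv}(\Delta)$ for some $0<\varepsilon<1$.

Let $\varphi:\RR\to\RR$ be the continuous function which equals $c$ on
$[c-1+\varepsilon,\,c+1-\varepsilon]$ for each $c\in\frac12+2\ZZ$ and is affine on the
remaining intervals. It is nondecreasing and satisfies
\[
\varphi(1-t)=1-\varphi(t),\qquad \varphi(-1-t)=-1-\varphi(t).
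\]
Applied coordinatewise, it therefore preserves each inequality $|w_i+w_j|\le1$ and each
equation $w_i+w_j=\pm1$. So it maps every face of $\Pc^\star$ into itself, and the straight
line homotopy shows that $\varphi|_\Delta:\Delta\to\Delta$ is homotopic to the identity.
By the choice of $\varepsilon$, $\varphi$ maps the convex set ${\rm Conv}(\Delta)$ into
$\Delta$. Hence $\varphi|_\Delta$ is also homotopic to a constant map.
\end{proof}

\begin{Theorem}\label{cm}
Let $G$ be a connected graph satisfying {\rm (H1)} and {\rm (H2)}. Then, over any field,
$K[A_G^\pm]$ is Cohen--Macaulay if and only if $G$ satisfies $(*)$.
\end{Theorem}

\begin{proof}
Necessity is Theorem \ref{nec}. Assume $(*)$. By Lemmas \ref{boundary} and \ref{interior},
$S_0$ is seminormal. Let $i\le d$. Then $H^i_\mm(K[S_0])_\alpha$ vanishes for
$\alpha\notin-\Cc$ by Proposition \ref{blr}, and for $\alpha\in-\Cc$ by Proposition \ref{lc}
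and Lemma \ref{contractible}. Now apply Lemma \ref{split}.
\end{proof}

\begin{Corollary}\label{occ}
For a connected graph $G$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $G$ satisfies the odd cycle condition;
\item[(ii)] $K[A_H^\pm]$ is Cohen--Macaulay for every connected induced subgraph $H$ of $G$
with at least one edge.
\end{itemize}
If $G$ has maximum degree at most $3$, or has no three disjoint odd cycles, or does not have
$K_5$ minus an edge as a minor, then they are also equivalent to
\begin{itemize}
\item[(iii)] $K[A_G^\pm]$ is Cohen--Macaulay.
\end{itemize}
\end{Corollary}

\begin{proof}
Condition (i) passes to induced subgraphs and makes $(*)$, (H1) and (H2) vacuous, so it
implies (ii). Suppose that $C$ and $C'$ are remote. In the subgraph induced on $C$, $C'$ and
a shortest path between them, the first inner vertex of the path is a separator. So (ii)
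fails by Theorem \ref{nec}.

Clearly (ii) implies (iii). If (iii) holds and $C,C'$ are remote, then a minimal separator
$T$ contains a third odd cycle $D$. Each vertex of $D$ has neighbors in the components of
$G-T$ containing $C$ and $C'$, so it has degree at least $4$. Contracting these two components
to points and $D$ to a triangle gives $K_5$ minus an edge.
\end{proof}

\begin{Corollary}\label{four}
Suppose that $G$ has no four disjoint odd cycles, for instance that $d\le11$. Then
$K[A_G^\pm]$ is Cohen--Macaulay if and only if $G$ satisfies $(*)$.
\end{Corollary}

\begin{proof}
Since (H2) holds, it suffices to deduce (H1) from $(*)$. If $C_1,C_2,C_3$ were pairwise
remote, then the complement of their union would be a separator of $C_1$ and $C_2$, and would
contain a fourth odd cycle.
\end{proof}

\section{Examples of graphs with remote odd cycles}
The first example shows that the odd cycle condition is not necessary for $K[A_G^\pm]$ to be
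Cohen--Macaulay, and that (H2) cannot be dropped from Theorem \ref{cm}.

\begin{Example}
Let $m\ge1$ and $p,q\ge3$. Take disjoint complete graphs $K_m$, $K_p$, $K_q$ and join each
vertex of $K_m$ to all other vertices. For this graph $G$, the ring $K[A_G^\pm]$ is
Cohen--Macaulay if and only if
\[
m\ge3\quad\text{and}\quad\min\{p,q\}\le5 .
\]
Indeed, a remote pair consists of an odd cycle in $K_p$ and one in $K_q$, and its only minimal
separator is $K_m$. So (H1) holds, $(*)$ means $m\ge3$, and (H2) means $\min\{p,q\}\le5$.
By Theorems \ref{nec} and \ref{cm}, only the case $m\ge3$ and $p,q\ge6$ remains.

Split each of $K_p$ and $K_q$ into two parts with at least three vertices. Let $u$ be
$\frac12$ on the first part of each, $-\frac12$ on the second, and $0$ on $K_m$. Choose a
triangle in each of the four parts, and let $\beta\in\ZZ S_0$ be $\sum_{e\in E(G_u)}g_u(e)$
plus half the sum of $g_u(e)$ over the edges of these triangles. Then $Q_\beta$ is the cube
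$[-\frac12,\frac12]^m$ in the coordinates of $K_m$. By Lemma \ref{odd},
$\Delta(-\beta)=D_+\cap D_-$, where $D_\pm$ consists of the points of the cube with some
coordinate equal to $\pm\frac12$. The sets $D_\pm$ are contractible and cover the boundary of
the cube. The Mayer--Vietoris sequence gives $\widetilde H_{m-2}(\Delta(-\beta);K)\ne0$, so
the ring is not Cohen--Macaulay.
\end{Example}

The second example shows that (H1) cannot be dropped either, and that the bound $11$ in
Corollary \ref{four} is sharp.

\begin{Example}
Let $G$ consist of a central triangle $\{a,b,c\}$ and three disjoint outer triangles, with
$a,b,c$ joined to all nine outer vertices. Then $G$ has $12$ vertices and satisfies $(*)$ and
(H2). Let $\gamma$ be the sum of $(\rho(e),1)$ over the edges of the outer triangles, let
$\alpha_0=((1,\ldots,1),4)\in\ZZ S_0$, and let $\alpha=\alpha_0-L\gamma$ for a large integer
$L$. Then $\ell_w(\alpha)<0$ for all vertices $w$ of $\Pc^\star$ outside $Q_\gamma$, so
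$\Delta(\alpha)=\Delta(\alpha_0)\cap Q_\gamma$.

On $Q_\gamma$ all outer coordinates equal $\frac12$. In the coordinates $(w_a,w_b,w_c)$, this
face is a bipyramid with apexes $\pm(\frac12,\frac12,\frac12)$ over the triangle whose
vertices are the permutations of $(-\frac32,\frac12,\frac12)$. At the positive apex,
$\ell_w(\alpha_0)=-2$. At the negative apex, $\ell_w(\alpha_0)=1$, so an expression of
$\alpha_0$ in $S_0+\ZZ(S_0\cap F_w)$ would use exactly one edge between the central triangle
and an outer one. This is impossible, because $\alpha_0$ has odd sum on all three outer
triangles. So neither apex lies in $\Delta(\alpha)$.

At the midpoint $w=(-\frac12,-\frac12,\frac12)$ of an equatorial edge, $\ell_w(\alpha_0)=0$,
and $G_w$ consists of the edge $\{a,b\}$ and a nonbipartite component with ten vertices.
Hence $\alpha_0\in\ZZ(S_0\cap F_w)$. By symmetry, $\Delta(\alpha)$ is the union of the three
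equatorial edges, which is a circle. Thus $K[A_G^\pm]$ is not Cohen--Macaulay.
\end{Example}

\end{document}
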